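\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{A Sharp Mass Bound for Multi-Baryons\\ from Instantons in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Sakai-Sugimoto model at large 't Hooft coupling $\lambda$, a compact cluster of $k$ baryons is a $k$-instanton of the flavor gauge field. The curved background and the Chern-Simons action generate a potential of order $\lambda^0$ on the instanton moduli space. We prove that this potential never lies below $k$ times the mass of one baryon. The bound holds on the whole ADHM moduli space, for every baryon number $k$ and every number of flavors $N_f\geq2$. Equality requires $k$ baryons in mutually orthogonal $SU(2)$ blocks, so the bound is strict for $N_f<2k$. For two flavors we also show that the excess energy is at least one fifth of the mutual Coulomb energy of $k$ unit charges filling the Dirac zero modes of the instanton. The factor one fifth is optimal. Thus neither a di-baryon, including the three-flavor one, nor any larger cluster is classically bound at this order.
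\end{abstract}

\section{Introduction}
The Sakai-Sugimoto (SS) model \cite{SS} describes large $N_c$ QCD with $N_f$ massless quarks by a five dimensional $U(N_f)$ gauge theory with a Yang-Mills (YM) action and a Chern-Simons (CS) action. Baryons are solitons of this theory, and the baryon number is their instanton number $k$. At large 't Hooft coupling $\lambda$ a baryon has a size of order $\lambda^{-1/2}$ and is approximated by a flat space instanton \cite{HSSY,HRYY}. All $k$-instantons have the same energy at order $\lambda$. At order $\lambda^0$ they are split by the curved background, which compresses them, and by the electric field sourced through the CS action, which expands them. We write $\cM$ for the resulting potential on the moduli space and $\cM_1$ for its minimum at $k=1$. Overlapping baryons would be bound if $\cM<k\cM_1$ somewhere.

This possibility has been examined in parts of the moduli space. Arai \cite{Arai} evaluated $\cM$ numerically for $k=N_f=2$ on a three-parameter family of 't Hooft instantons, whose flavor orientations are parallel, and found no stable di-baryon. Kim and Zahed \cite{KZ} varied the separation and one orientation angle numerically at fixed sizes, and left open the minimization over all moduli. Hashimoto, Sakai and Sugimoto \cite{HSS} obtained the two-baryon potential analytically for arbitrary orientation, to leading order in the ratio of size to separation, and found a repulsive core. Many-baryon systems were treated in the same dilute regime in \cite{HIN,KS}. For three flavors, a Skyrmion-type calculation places the H-dibaryon very close to twice the mass of a single hedgehog \cite{SM}. We know of no earlier result that decides the sign of $\cM-k\cM_1$ on a complete moduli space with $k\geq2$.

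The sign does not follow from the repulsion of like charges. A neighbor changes the effective size of an instanton, and hence its Coulomb self-energy. In the most attractive orientation this cancels four fifths of the repulsion already at large separation \cite{HSS}. When the instantons overlap, no small parameter controls the remainder.

In this paper we settle the question for all instantons. For every $N_f\geq 2$ and every $k$ we prove
\begin{align}
\cM\geq k\cM_1 ,\label{main1}
\end{align}
and we determine all cases of equality, which occur only for $N_f\geq2k$. For $N_f=2$ we prove the stronger statement
\begin{align}
\cM-k\cM_1\ \geq\ \frac{27\pi}{10}N_c\,\cV\ \geq\ \frac{3N_c}{5\pi}\,\frac{k(k-1)}{R^2}.\label{main2}
\end{align}
Here $\cV$ is the expectation value of $\sum_{c<d}|\xi_c-\xi_d|^{-2}$ in the Slater determinant of the $k$ Dirac zero modes of the instanton, and $R$ is the four dimensional root mean square radius of the baryon charge. Energies are in units of $M_{\rm KK}$ and lengths in units of $\lambda^{-1/2}M_{\rm KK}^{-1}$. The constant $27\pi/10$ cannot be increased.

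We use two known facts about ADHM instantons: the second moment of the charge density \cite{Maciocia,HSS,KS}, and the solution of the Gauss law with a CS source found in \cite{KL,KLL}. The new step is a sharp lower bound on the electrostatic energy in terms of the second moment.

Sec.~\ref{Prep} fixes the notation and defines $\cM$. Sec.~\ref{Ana} treats the YM and the CS contributions in turn, and then proves (\ref{main2}) and (\ref{main1}). Sec.~\ref{Con} discusses the scope of the result. Appendix \ref{AppA} derives the ADHM identities that we use, and Appendix \ref{AppB} evaluates $\cM$ exactly for the toroidal 2-instanton.

\section{Preparation}\label{Prep}
\subsection{Convention}
We set $M_{\rm KK}=1$. The indices run over $\mu,\nu=0,\dots,3$, $i,j,l=1,2,3$ and $m,n=1,2,3,z$, and repeated indices are summed. We write $\xi^m=(x^i,z)$ and $\Box=\pd_m\pd_m$. The gauge field is anti-Hermitian. There are three traces:
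\begin{itemize}
\item $\Tr$ over the $N_f$ flavor indices,
\item $\tr$ over the $k$ instanton indices,
\item $\tr_2$ over the two spinor indices, on which the Pauli matrices $\sigma_i$ act.
\end{itemize}
Inequalities between Hermitian matrices are meant as quadratic forms, and $\|\cdot\|$ is the operator norm. We put $e_m=(\ii\sigma_i,1)$ and $\bar e_m=e_m^\dagger$, so that $e_m\bar e_n=\delta_{mn}+\ii\eta^i_{mn}\sigma_i$ with the self-dual 't Hooft symbol $\eta^i_{mn}$. Integrals are abbreviated as
\begin{align}
\av{\,\cdots}=\frac{2}{\pi^2}\int\dd^4\xi\,(\cdots).
\end{align}

\subsection{5d effective action and the potential}
With $K=1+z^2$ and the CS five-form $\omega_5$, the action is
\begin{align}
S&=\kappa\int\dd^4x\,\dd z\,\Tr\Big(\frac12K^{-1/3}F_{\mu\nu}^2+KF_{\mu z}^2\Big)+\frac{N_c}{24\pi^2}\int\omega_5,\\
\kappa&=a\lambda N_c,\qquad a=\frac{1}{216\pi^3}.
\end{align}
We use the standard $1/\lambda$ expansion, given in \cite{HSSY} for two flavors and in \cite{HM} for general $N_f$. After the rescaling $\xi\to\lambda^{-1/2}\xi$, $A_m\to\lambda^{1/2}A_m$, the leading energy in the sector of baryon number $k$ is minimized by the self-dual fields on $\mathbb R^4$. For such a static field, with $A_0=\ii\mathcal A_0$, the Lagrangian through order $\lambda^0$ is
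\begin{align}
-8\pi^2\kappa k+N_c\int\dd^4\xi\,\Tr\Big[\frac a6z^2F_{mn}^2+a(D_m\mathcal A_0)^2+\frac{1}{16\pi^2}\mathcal A_0F_{mn}^2\Big].
\end{align}
The sign of the last term depends on an orientation convention and does not affect the energy.

Write $F_{mn}=2\ii\eta^i_{mn}H_i$ with Hermitian $H_i$. Then $F_{mn}^2=-16H_iH_i$, and the baryon density is $q=\pi^{-2}\Tr H_iH_i$. The Gauss law gives $\mathcal A_0=\Phi/(16\pi^2a)$, where
\begin{align}
-D_mD_m\Phi=8H_iH_i,\qquad \Phi\to0\quad(|\xi|\to\infty).\label{gauss}
\end{align}
The solution is unique by the maximum principle. Substituting it, we obtain the potential
\begin{align}
\cM=8\pi^2\kappa k+\frac{8\pi^2aN_c}{3}\int\dd^4\xi\,z^2q+\frac{N_c}{32\pi^2a}\,C,\qquad C=\av{\tfrac12\Tr\Phi H_iH_i}.\label{pot}
\end{align}
For $N_f=2$ the field $\Phi$ is abelian, and (\ref{pot}) is the potential studied in \cite{Arai,KZ,HSS}. A single instanton of size $\rho$ has $C=4/(5\rho^2)$. Its energy is lowest when it sits at $z=0$ with $\rho=\rho_0$, where \cite{HSSY,HM}
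\begin{align}
\rho_0^2=\frac{1}{8\pi^2a}\sqrt{\frac65},\qquad \cM_1=8\pi^2\kappa+\frac{2N_c}{\sqrt{30}}.
\end{align}

\subsection{ADHM data}
Every smooth $k$-instanton arises from the ADHM construction \cite{ADHM,DHKM}. The data are four Hermitian $k\times k$ matrices $X_m$ and an $N_f\times2k$ matrix $\omega$. With $Y_m=\xi_m-X_m$ and $\bY=Y_m\otimes e_m$, they satisfy
\begin{align}
\Delta=\begin{pmatrix}\omega\\ \bY\end{pmatrix},\qquad \Delta^\dagger\Delta=L\otimes1_2,\qquad L=Y_mY_m+\Lambda,\label{adhm}
\end{align}
where $\Lambda=\frac12\tr_2\omega^\dagger\omega\geq0$, and $f=L^{-1}$ exists for all $\xi$. The gauge field is $A_m=v^\dagger\pd_mv$, where the $N_f$ columns of $v$ form an orthonormal basis of $\ker\Delta^\dagger$.

Let $\psi$ be the lower $2k\times N_f$ block of $v$. Then $H_i=\psi^\dagger f\sigma_i\psi$. We also define
\begin{align}
G=\psi^\dagger f\psi,\qquad \bW=\psi\psi^\dagger=1-\bY f\bY^\dagger=W+W_i\sigma_i,
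\end{align}
where $W$ and $W_i$ are Hermitian $k\times k$ matrices and $W=1-Y_mfY_m\geq0$.

Finally we need the standard operator on $k\times k$ matrices
\begin{align}
\cL(B)=\tfrac12[X_m,[X_m,B]]+\tfrac12\{\Lambda,B\}=\tfrac12\{L,B\}-Y_mBY_m .\label{defL}
\end{align}
It is independent of $\xi$ and self-adjoint for the product $\tr B^\dagger B'$. It is also positive definite, as recalled in Appendix \ref{AppA}. We put
\begin{align}
\varphi=\cL^{-1}(1),\qquad \tau=\tr\varphi .
\end{align}
For one instanton, $\Lambda=\rho^2$ and $\tau=\rho^{-2}$.

\section{Analysis of Multi-Baryons}\label{Ana}
\subsection{Contribution from Yang-Mills action}
By Osborn's formula \cite{Osborn}, $q=-(16\pi^2)^{-1}\Box^2\log\det L$. The moments of $q$ up to second order are therefore surface terms, fixed by the expansion
\begin{align}
\log\det L=\Big(k-\tr X_m\,\pd_m+\tfrac12\tr(X_mX_n)\,\pd_m\pd_n\Big)\log|\xi|^2+\frac{\tr\Lambda}{|\xi|^2}+O(|\xi|^{-3}).
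\end{align}
Using $\Box^2\log|\xi|^2=-16\pi^2\delta(\xi)$ and $\Box|\xi|^{-2}=-4\pi^2\delta(\xi)$, one recovers the known moments
\begin{align}
\int\dd^4\xi\,\xi_mq=\tr X_m,\qquad\int\dd^4\xi\,\xi_m\xi_nq=\tr X_mX_n+\tfrac12\delta_{mn}\tr\Lambda .\label{moments}
\end{align}
The potential (\ref{pot}) becomes
\begin{align}
\cM-k\cM_1=\frac{N_c}{\sqrt{30}}\left[\frac{(\tr\Lambda-k\rho_0^2)^2}{\rho_0^2\tr\Lambda}+\frac{2\tr X_z^2}{\rho_0^2}\right]+\frac{N_c}{32\pi^2a}\left[C-\frac{4k^2}{5\tr\Lambda}\right].\label{split}
\end{align}
The first bracket is non-negative. It remains to bound the second.

\subsection{Contribution including Chern-Simons action}
We estimate $C$ in three steps. The differential identities quoted in these steps are derived in Appendix \ref{AppA}, where it is also checked that the surface terms vanish.

\begin{enumerate}
\item \emph{The Gauss law.} The ADHM fields obey
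\begin{align}
-D_mD_m(\psi^\dagger\varphi\psi)=8\psi^\dagger f^2\psi,\qquad -D_mD_mG=8H_iH_i-8\psi^\dagger f^2\psi .\label{two}
\end{align}
Hence $\Phi=\psi^\dagger\varphi\psi+G$, which is the solution of \cite{KL,KLL}. Moving $D_mD_m$ from one factor to the other gives
\[
\av{\Tr(\psi^\dagger\varphi\psi)H_iH_i}=\av{\Tr(\psi^\dagger f^2\psi)\Phi}.
\]
Therefore
\begin{align}
C=I_{\rm d}+P_0+P_1+\av{\tfrac12\Tr GH_iH_i},\label{Cdec}
\end{align}
where
\begin{gather}
I_{\rm d}=\av{\tfrac12\Tr(\psi^\dagger f^2\psi)(\psi^\dagger\varphi\psi)},\\
P_0=\av{\tr f^2WfW},\qquad P_1=\av{\tr f^2W_ifW_i}\geq0 .
\end{gather}

\item \emph{The last term of (\ref{Cdec}).} The YM equation implies
\begin{align}
\tfrac14\pd_m\Tr(F_{mn}\psi^\dagger fD_n\psi)={}&3\Tr GH_iH_i-\ii\epsilon_{ijl}\Tr H_iH_jH_l\nonumber\\
&-3\Tr H_i\psi^\dagger f^2\sigma_i\psi .\label{id1}
\end{align}
The cubic term has a pointwise bound. We have $G\pm H_1=\psi^\dagger f(1\pm\sigma_1)\psi\geq0$, so with $H_\pm=H_2\pm\ii H_3$,
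\begin{align}
0&\leq\Tr(G-H_1)H_+H_-+\Tr(G+H_1)H_-H_+\nonumber\\
&=2\Tr G(H_2^2+H_3^2)+2\ii\Tr H_1[H_2,H_3].
\end{align}
Summing over cyclic permutations gives $-\ii\epsilon_{ijl}\Tr H_iH_jH_l\leq2\Tr GH_iH_i$. Moreover, $\sigma_i\bW\sigma_i=3W-W_i\sigma_i$ gives $\av{\frac12\Tr H_i\psi^\dagger f^2\sigma_i\psi}=3P_0-P_1$. The integral of (\ref{id1}) now yields
\begin{align}
\av{\tfrac12\Tr GH_iH_i}\geq\tfrac35(3P_0-P_1).\label{GHH}
\end{align}

\item \emph{Sum rules.} Define
\begin{align}
I_{\rm x}=\av{\tr f^3W},\qquad T_m=[f,Y_m].
\end{align}
Further integrations by parts give the exact relations
\begin{align}
I_{\rm d}+2I_{\rm x}&=\tau,\label{sum1}\\
2P_0&=I_{\rm x},\label{sum2}\\
3I_{\rm x}&=\av{\tr f^3}-\tfrac12\av{\tr T_m^\dagger fT_mf}.\label{sum3}
\end{align}
\end{enumerate}

Eqs.~(\ref{Cdec}), (\ref{GHH}) and (\ref{sum2}) give $C\geq I_{\rm d}+\frac75I_{\rm x}+\frac25P_1$. We drop $P_1$ and rewrite the rest in two ways, using (\ref{sum1}) and (\ref{sum3}):
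\begin{align}
C&\geq\tfrac45\tau+\tfrac15(I_{\rm d}-I_{\rm x}),\label{CA}\\
C&\geq\tau-\tfrac15\av{\tr f^3}+\tfrac1{10}\av{\tr T_m^\dagger fT_mf}.\label{CB}
\end{align}
Both hold for all $k$ and $N_f$. For one instanton, $I_{\rm d}=I_{\rm x}=1/(3\rho^2)$ and $\av{f^3}=\rho^{-2}$, and both are equalities.

\subsection{Two flavors}
For $N_f=2$ we take the ADHM data in quaternionic form. Then $X_m$, $\Lambda$ and $\varphi$ are real symmetric, and $\psi$ is a column of $k$ quaternions. The Hermitian quaternion $\psi^\dagger\varphi\psi$ is a multiple of the unit matrix. Since $W=\cL(f)$, the multiple is $\tr\varphi W=\tr f$. Thus $I_{\rm d}=\av{\tr f\,\tr fWf}$.

Consider the non-negative matrix $\cN=(2/\pi^2)fWf$. Its entries are $\cN_{cd}=\chi_c^\dagger\chi_d$, where $\chi=\pi^{-1}\psi^\dagger f$ collects the $k$ Dirac zero modes in the fundamental representation \cite{DHKM}. By (\ref{norm}) we have $\int\dd^4\xi\,\cN=1$ and $-\Box f=4\pi^2\cN$, so $f$ is the Coulomb potential of $\cN$. Hence $I_{\rm d}$ and $I_{\rm x}$ are the direct and the exchange integrals of these modes:
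\begin{align}
\frac{I_{\rm d}-I_{\rm x}}{2}=\frac12\int\dd^4\xi\,\dd^4\xi'\,\frac{\tr\cN(\xi)\tr\cN(\xi')-\tr\big(\cN(\xi)\cN(\xi')\big)}{|\xi-\xi'|^2}=\cV .\label{slater}
\end{align}
The numerator is the pair density of the Slater determinant. It is non-negative, and its integral over $\xi'$ is $(k-1)\tr\cN(\xi)$.

The Cauchy-Schwarz inequality for the positive form $\tr B\cL(B')$, applied to $1$ and $\varphi$, gives $k^2\leq\tau\tr\Lambda$. Inserting this and (\ref{slater}) into (\ref{CA}) and (\ref{split}), we find
\begin{align}
\cM-k\cM_1\geq\frac{N_c}{80\pi^2a}\,\cV=\frac{27\pi}{10}N_c\,\cV .\label{rep}
\end{align}
Two point charges of unit baryon number at distance $r$ have Coulomb energy $N_c/(16\pi^2ar^2)$. So (\ref{rep}) says that at least one fifth of the Coulomb repulsion survives, however strongly the instantons overlap.

We next bound $\cV$ in terms of $R$. Both are translation invariant, so we may assume $\tr X_m=0$. Put $\ell^2=k^{-1}\tr(X_mX_m+\Lambda)$. By (\ref{moments}),
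\[
R^2=\frac1k\int\dd^4\xi\,|\xi|^2q=\frac1k\tr(X_mX_m+2\Lambda)\geq\ell^2 .
\]
Since $\tr f\geq k^2/\tr L$, the function $h=\tr f-k/(|\xi|^2+\ell^2)$ is non-negative. It is $O(|\xi|^{-4})$ at infinity, so $\int|\xi|\,\Box h=3\int h/|\xi|\geq0$. This means that
\begin{align}
\frac1k\int\dd^4\xi\,|\xi|\tr\cN\leq\av{\frac{\ell^2|\xi|}{(|\xi|^2+\ell^2)^3}}=\frac{3\pi}{4}\ell .
\end{align}
The mean of $|\xi-\xi'|$ in the normalized pair density is therefore at most $3\pi R/2$. Jensen's inequality gives
\begin{align}
\cV\geq\frac{k(k-1)}{2}\Big(\frac{2}{3\pi R}\Big)^2,
\end{align}
which completes the proof of (\ref{main2}).

To see that the constant in (\ref{rep}) is optimal, take two instantons in the attractive channel,
\begin{align}
X_1=\frac r2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad X_2=\frac{\rho^2}{r}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X_3=X_z=0,\quad\Lambda=\rho^2 .\label{attr}
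\end{align}
For $\rho=\rho_0$ and $r\to\infty$, the potential of \cite{HSS} is
\begin{align}
\cM-2\cM_1=\frac{N_c}{8\pi^2ar^2}\Big(\frac12-\frac25\Big)+o(r^{-2})=\frac{27\pi N_c}{10\,r^2}+o(r^{-2}).
\end{align}
Near the two centers $\xi_1=\pm r/2$, the matrix $\cN$ tends to the normalized one-instanton density times ${\rm diag}(1,0)$ and ${\rm diag}(0,1)$, respectively. Fatou's lemma applied to (\ref{slater}) gives $\liminf r^2\cV\geq1$. Hence (\ref{rep}) fails with any larger constant.

\subsection{Arbitrary number of flavors}
For $N_f\geq3$ the electric field is non-abelian, and $I_{\rm d}$ is no longer the direct integral in (\ref{slater}). We use (\ref{CB}) instead, together with the following matrix inequality.

\medskip
\noindent\textbf{Lemma.} \emph{Let $X_m$ and $\Lambda\geq0$ be Hermitian $k\times k$ matrices for which $\cL$ is positive definite, and let $f=(Y_mY_m+\Lambda)^{-1}$. Then}
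\begin{align}
5\tau-\av{\tr f^3}\geq\frac{4k^2}{\tr\Lambda}.\label{lemma}
\end{align}

\noindent\emph{Proof.} The ADHM constraint plays no role here, so we may vary $\Lambda$ freely. Fix $X_m$, and let $\mathcal O$ be the open set of all Hermitian $\Lambda$, not necessarily non-negative, for which $\cL>0$. On $\mathcal O$ define
\begin{align}
\cG(\Lambda)=5\tau-\av{\tr f^3}+4\tr\Lambda+2\tr\Lambda_-,
\end{align}
where $\Lambda_-\geq0$ is the negative part of $\Lambda$. We show that $\cG\geq8k$. This implies (\ref{lemma}), because (\ref{lemma}) is homogeneous under $X_m\to sX_m$, $\Lambda\to s^2\Lambda$, and we may scale to $\tr\Lambda=k$. The idea is to work at a minimum of $\cG$, where the spectrum of $\varphi$ is confined to a fixed interval.

\begin{enumerate}
\item \emph{Rough bounds on $\mathcal O$.} Let $y(t)$ be a Brownian motion in $\mathbb R^4$ with density $p_t(y)=(4\pi t)^{-2}\ee^{-|y|^2/4t}$. Let the matrix $U(t)$ solve the linear It\^o equation
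\[
\dd U=-\ii X_mU\,\dd y_m-(X_mX_m+\Lambda)U\,\dd t,\qquad U(0)=1 .
\]
It\^o's formula, with $\dd y_m\dd y_n=2\delta_{mn}\dd t$, gives
\begin{align}
\mathbb E\big[\ee^{\ii\xi\cdot y}U\big]=\ee^{-tL(\xi)},\qquad\mathbb E\big[UBU^\dagger\big]=\ee^{-2t\cL}(B).\label{FK}
\end{align}
The second formula shows that $\cL^{-1}=\int_0^\infty\dd s\,\ee^{-s\cL}$ preserves positivity. Jensen's inequality gives $\ee^{-2tL}\leq\ee^{-2t\cL}(1)$, so $L>0$ and $0<f\leq\varphi$ everywhere.

Let $\bar U(y)$ be the expectation of $U(t)$ conditioned on $y(t)=y$. By (\ref{FK}), $\ee^{-tL}$ is the Fourier transform of $p_t\bar U$. Plancherel's theorem and Jensen's inequality give
\[
\int\dd^4\xi\,\ee^{-2tL}=(2\pi)^4\int\dd^4y\,p_t^2\,\bar U\bar U^\dagger\leq(2\pi)^4p_t(0)\,\mathbb E\big[UU^\dagger\big].
\]
With $s=2t$ this reads $\av{\ee^{-sL}}\leq8s^{-2}\ee^{-s\cL}(1)$. Integrating against $s^2/2$ and $s^3/6$, we obtain
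\begin{align}
\av{f^3}\leq4\varphi,\qquad\av{f^4}\leq\tfrac43\cL^{-1}(\varphi)\leq\tfrac43\|\varphi\|^2 .\label{rough}
\end{align}

\item \emph{$\cG$ has a minimum.} By (\ref{rough}), $\cG\geq\tau+4\tr\Lambda$. Both terms are positive, because $\tr\Lambda=\tr\cL(1)$. On a sublevel set of $\cG$, the bound on $\tr\Lambda$ and the inequality $\Lambda>-X_mX_m$, which is $L(0)>0$, keep $\Lambda$ bounded.

Since $\cL^{-1}$ preserves positivity, $\|\cL^{-1}(B)\|\leq\|\varphi\|\,\|B\|$ for Hermitian $B$. The eigenvectors of $\cL$ can be chosen Hermitian, so its eigenvalues are at least $1/\|\varphi\|\geq1/\tau$. The sublevel set therefore stays away from the boundary of $\mathcal O$ and is compact. From now on $\Lambda$ is a minimum point.

\item \emph{The spectrum of $\varphi$ at the minimum.} Under a variation of $\Lambda$,
\[
\delta\tau=-\tr(\varphi^2\,\delta\Lambda),\qquad\delta\av{\tr f^3}=-3\tr\big(\av{f^4}\delta\Lambda\big).
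\]
For $B\geq0$ and $\varepsilon>0$, the formula $\tr\Lambda_-=\max_{0\leq\Pi\leq1}(-\tr\Pi\Lambda)$ gives
\[
\tr(\Lambda+\varepsilon B)_-\leq\tr\Lambda_-,\qquad\tr(\Lambda-\varepsilon B)_-\leq\tr\Lambda_-+\varepsilon\tr B .
\]
Neither variation can lower $\cG$. As $B\geq0$ is arbitrary,
\begin{align}
2\leq5\varphi^2-3\av{f^4}\leq4 .
\end{align}
The left inequality gives $\varphi^2\geq2/5$. The right one and (\ref{rough}) give $5\|\varphi\|^2\leq4+4\|\varphi\|^2$. In particular,
\begin{align}
\tfrac12\leq\varphi\leq2,\qquad\av{f^3}\leq8 .\label{window}
\end{align}

\item \emph{Comparison of $\tau$ and $\av{\tr f^3}$.} From (\ref{defL}) and $\pd_mf=-2fY_mf$,
\begin{align}
\cL(f^3)+T_m^\dagger fT_m+\tfrac12[Y_m,fT_mf]=\tfrac14\pd_m\big(Y_mf^2+f^2Y_m-fY_mf\big).
\end{align}
Indeed, both sides are equal to
\[
f^2+fY_mfY_mf-\tfrac12\big(Y_mfY_mf^2+Y_mf^2Y_mf+{\rm h.c.}\big).
\]
The vector field on the right behaves as $\xi_m/|\xi|^4$ at infinity, so $\av{\,\cdots}$ of the right side is the unit matrix. Multiply by $\varphi$, take the trace, and put $Z_m=[X_m,\varphi]$. This gives
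\begin{align}
\tau-\av{\tr f^3}=\av{\tr\varphi T_m^\dagger fT_m}+\tfrac12\av{\tr Z_mfT_mf}.\label{comp}
\end{align}
The last trace is that of the product of $f^{1/2}T_m\varphi^{1/2}$ and $\varphi^{-1/2}fZ_mf^{1/2}$. The Cauchy-Schwarz inequality gives
\[
\tfrac12|\tr Z_mfT_mf|\leq\tr\varphi T_m^\dagger fT_m+\tfrac1{16}\tr Z_m^\dagger f\varphi^{-1}fZ_mf .
\]
The matrices $Z_m$ are anti-Hermitian, and the eigenvalues of $f$ obey $f_c^2f_d+f_cf_d^2\leq f_c^3+f_d^3$. Hence $\tr Z_m^\dagger f^2Z_mf\leq\tr Z_m^\dagger Z_mf^3$. Since $Z_m$ is independent of $\xi$, (\ref{window}) and (\ref{comp}) give
\begin{align}
\tau-\av{\tr f^3}\geq-\tfrac18\tr\big(Z_m^\dagger Z_m\av{f^3}\big)\geq-\tr Z_m^\dagger Z_m .\label{loss}
\end{align}

\item \emph{The minimum value.} Let $Q=\tr\big[(\varphi-1)\cL(\varphi-1)\big]\geq0$. From $\cL(\varphi)=1$ we get $Q=\tau-2k+\tr\Lambda$. From (\ref{defL}) and $(\varphi-1)^2\leq1$ we get
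\[
Q=\tfrac12\tr Z_m^\dagger Z_m+\tr\Lambda(\varphi-1)^2\geq\tfrac12\tr Z_m^\dagger Z_m-\tr\Lambda_- .
\]
Together with (\ref{loss}), this gives
\[
\cG-8k=\tau-\av{\tr f^3}+4Q+2\tr\Lambda_-\geq2Q\geq0 .
\]
The lemma is proved. \hfill$\blacksquare$
\end{enumerate}

Inserting (\ref{lemma}) into (\ref{CB}), we obtain for every $U(N_f)$ instanton
\begin{align}
C\geq\frac{4k^2}{5\tr\Lambda}+\frac1{10}\av{\tr T_m^\dagger fT_mf}.\label{sharp}
\end{align}
The last term is non-negative, so (\ref{split}) proves $\cM\geq k\cM_1$.

Suppose that equality holds. Then $T_m=0$, which means $[X_m,L(\xi)]=0$ for all $\xi$. The $X_m$ therefore commute with each other and with $\Lambda$, and all of them can be diagonalized together. The constraint (\ref{adhm}) reduces to $\omega^\dagger\omega=\Lambda\otimes1_2$, and $\Lambda>0$ because $L$ is invertible everywhere. Thus $\omega$ has $2k$ non-zero orthogonal columns. This requires $N_f\geq2k$, and the gauge field is a direct sum of $k$ single instantons in orthogonal $SU(2)$ blocks.

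The potential is additive on direct sums. Equality therefore holds exactly for those sums in which each instanton has size $\rho_0$ and sits at $z=0$, with arbitrary positions in $\mathbb R^3$. For $N_f<2k$ the inequality is strict. It is still sharp, because the interaction energy of widely separated $SU(2)$ instantons tends to zero \cite{HSS,KS}.

\section{Conclusion}\label{Con}
We have determined the infimum of the multi-baryon potential of the SS model through order $\lambda^0$. It is $k\cM_1$ for every $k$ and every $N_f\geq2$, and it is attained only by baryons in orthogonal flavor blocks, which do not interact at this order. The absence of binding seen numerically for 't Hooft 2-instantons in \cite{Arai} thus holds for all orientations, sizes and baryon numbers. It also holds for all three-flavor configurations, including those of H-dibaryon type, in the chiral limit.

For two flavors, (\ref{main2}) shows that confining $k\geq2$ baryons to a finite radius always costs a positive energy. This cost can be small. In Appendix \ref{AppB} we find that the order $\lambda^0$ energy of the fully merged toroidal di-baryon is only about three percent above that of two separate baryons.

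Our results concern the classical potential (\ref{pot}). They do not exclude local minima above the threshold, and they do not include quark masses or the quantization of the moduli. They are consistent with the holographic nuclei and crystals of \cite{BBGK,BBBG,BGMR}, whose constituents are separated by distances of order $1/M_{\rm KK}$ and are bound by energies of order $N_c/\lambda$. What we have shown is that classical binding of instanton clusters can arise only beyond order $\lambda^0$.

\appendix
\section{Identities for the ADHM $k$-Instanton}\label{AppA}
\subsection{Basic formulas}
The formulas of this subsection are standard \cite{DHKM}. For a $2\times2$ matrix $B$,
\begin{gather}
e_mB\bar e_m=\bar e_mBe_m=B+\sigma_iB\sigma_i=2\tr_2B,\nonumber\\
\bar e_me_n\bar e_m=-2\bar e_n,\qquad\eta^i_{mn}\bar e_n=\ii\bar e_m\sigma_i .\label{fierz}
\end{gather}
From $\Delta^\dagger v=0$ and $vv^\dagger=1-\Delta f\Delta^\dagger$ one finds
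\begin{align}
D_m\psi\equiv\pd_m\psi-\psi A_m=-\bY f\bar e_m\psi,\qquad[D_m,D_n]\psi=-\psi F_{mn}.\label{Dpsi}
\end{align}
With $\pd_mf=-2fY_mf$ and (\ref{fierz}) we also get
\begin{align}
D_mD_m\psi=-4f\psi,\qquad Y_mf\bY\bar e_m=1-2W+\bW,\label{aux}
\end{align}
and
\begin{align}
fWf=\tfrac14\pd_m(fY_mf)=-\tfrac18\Box f,\qquad\av{fWf}=1 .\label{norm}
\end{align}

Since $\tr W=\tr f\Lambda$, we have $\psi=O(|\xi|^{-1})$ and $D_m\psi=O(|\xi|^{-2})$, while $f=O(|\xi|^{-2})$. The vector fields in (\ref{id1}), (\ref{id2}) and (\ref{id3}), and in the integration by parts leading to (\ref{Cdec}), are therefore $O(|\xi|^{-5})$. They give no surface terms.

For Hermitian $B$, the form $\tr B\cL(B)=\frac12\tr[X_m,B]^\dagger[X_m,B]+\tr\Lambda B^2$ is non-negative. If it vanishes, then $\Lambda B=0$, and $B$ commutes with $Y_m$ and $f$. It follows that $\tr B^2W=\tr B^2\Lambda f=0$, so $BW=0$ and $B=\av{BfWf}=0$. Hence $\cL$ is positive definite.

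\subsection{Derivation of (\ref{two}) and (\ref{id1})}
For a $k\times k$ matrix function $B(\xi)$, Eqs.~(\ref{fierz})--(\ref{aux}) give
\begin{align}
D_mD_m(\psi^\dagger B\psi)=\psi^\dagger\big[\Box B-8f\cL(B)f-2(\pd_mB)\bY f\bar e_m-2e_mf\bY^\dagger\pd_mB\big]\psi .
\end{align}
For $B=\varphi$ the bracket is $-8f^2$. For $B=f$ it is
\[
-16fWf+8f(1-2W+\bW)f=8f^2-8f(4W-\bW)f .
\]
Since $H_iH_i=\psi^\dagger f(4W-\bW)f\psi$, this proves (\ref{two}).

Because $D_mF_{mn}=0$, the divergence $\pd_m\Tr(F_{mn}\psi^\dagger fD_n\psi)$ is the sum of
\begin{align}
\Tr F_{mn}(D_m\psi)^\dagger fD_n\psi&=-8\Tr H_i\psi^\dagger f(1-W)f\sigma_i\psi,\nonumber\\
\Tr F_{mn}\psi^\dagger(\pd_mf)D_n\psi&=-4\Tr H_i\psi^\dagger f(1-2W+\bW)f\sigma_i\psi,\\
\Tr F_{mn}\psi^\dagger fD_mD_n\psi&=8\Tr GH_iH_i .\nonumber
\end{align}
From $\bW=\psi\psi^\dagger$ and $4W=\bW+\sigma_j\bW\sigma_j$ we have
\[
\psi^\dagger f\bW f\sigma_i\psi=GH_i,\qquad4\psi^\dagger fWf\sigma_i\psi=GH_i+H_iG-\ii\epsilon_{ijl}H_jH_l .
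\]
Substituting these gives (\ref{id1}).

\subsection{Derivation of the sum rules}
By (\ref{Dpsi}), $\pd_m\bW=-\bY f\bar e_m\bW-\bW e_mf\bY^\dagger$. Using (\ref{fierz}),
\begin{align*}
\bar e_m\pd_m\bW&=2\bY^\dagger f\bW-4Wf\bY^\dagger,\\
\pd_m(\bY f^2)\bar e_m&=4f^2-2(1-\bW)f^2-2\bY f^2\bY^\dagger f .
\end{align*}
Hence $\pd_m(\bY f^2\bar e_m\bW)=2f^2\bW+2\bW f^2\bW-4\bY f^2Wf\bY^\dagger$. Its spinor trace is
\begin{align}
\tfrac14\pd_m\tr_2(\bY f^2\bar e_m\bW)=\tfrac12\tr_2(\bW f^2\bW)+2\cL(f^2Wf)-fWf .\label{id2}
\end{align}
Multiply by $\varphi$, take the trace and integrate. The three terms on the right give $I_{\rm d}$, $2I_{\rm x}$ and $-\tau$, which proves (\ref{sum1}).

For the other two rules, define
\begin{align*}
w_0&=\tr f^3,&w_3&=\tr f^2Y_mfY_mfY_nfY_n,\\
w_1&=\tr f^3Y_mfY_m,&w_4&=\tr f^2Y_mfY_nfY_nfY_m,\\
w_2&=\tr f^2Y_mf^2Y_m,&w_5&=\tr f^2Y_mfY_nfY_mfY_n .
\end{align*}
Then $I_{\rm x}=\av{w_0-w_1}$, $P_0=\av{w_0-2w_1+w_3}$ and $\tr T_m^\dagger fT_mf=2(w_1-w_2)$. Direct differentiation gives
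\begin{align}
\pd_m\tr f^3Y_m&=4w_0-4w_1-2w_2,\nonumber\\
\pd_m\tr f^2Y_mfY_nfY_n&=5w_1+w_2-4w_3-2w_4-2w_5,\label{id3}\\
\pd_m\tr f^2Y_nfY_mfY_n&=2w_1+4w_2-4w_4-4w_5 .\nonumber
\end{align}
Adding these with coefficients $-\frac14,\frac12,-\frac14$ and integrating, we get $\av{-w_0+3w_1-2w_3}=0$. This is (\ref{sum2}). The first line alone gives $\av{w_0}-3I_{\rm x}=\av{3w_1-2w_0}=\av{w_1-w_2}$, which is (\ref{sum3}).

\section{Toroidal 2-Instanton for $SU(2)$}\label{AppB}
At $r=1$ and $\rho^2=1/2$, the data (\ref{attr}) describe the axially symmetric 2-instanton, with $\tr\Lambda=1$. Its determinant is
\begin{align}
\det L=\tfrac14(1+|\xi|^2)^2\,u,\qquad u=4-\frac{4(\xi_1^2+\xi_2^2)}{(1+|\xi|^2)^2}.
\end{align}
Project $\mathbb R^4$ stereographically to the unit $S^4$ and write $u=3+\nu^2$ with $0\leq\nu\leq1$. On functions of $\nu$, the normalized measure is $3\nu^2\dd\nu$ and the Laplacian is
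\[
\nabla^2=(1-\nu^2)\pd_\nu^2+(2/\nu-4\nu)\pd_\nu .
\]
The operator $\Box^2$ is conformally equivalent to $\nabla^2(\nabla^2-2)$. By Osborn's formula, the baryon charge is distributed in $\nu$ as
\begin{align}
\Big[2-\tfrac16\nabla^2(\nabla^2-2)\log u\Big]3\nu^2\dd\nu=64\,\frac{u^2-30u+108}{u^4}\,\nu^2\dd\nu .
\end{align}

With $\zeta=(1-|\xi|^2)/(1+|\xi|^2)$, the solution of the Gauss law is
\begin{align}
\Phi=\tfrac14\Box\log\det L=\frac{2(1-\zeta^2)}{u}+\frac{12(1+\zeta)^2}{u^2}.
\end{align}
At fixed $\nu$ the averages of $\zeta$ and $\zeta^2$ are $0$ and $\nu^2/3$, so the average of $\Phi$ is $8/u-2/3$. The scale invariant product $C\tr\Lambda$ is therefore
\begin{align}
C\tr\Lambda=64\int_0^1\dd\nu\,\nu^2\,\frac{u^2-30u+108}{u^4}\Big(\frac8u-\frac23\Big)=5-\frac{8\pi}{9\sqrt3}\approx3.39 .
\end{align}
The lower bound $4k^2/5$ in (\ref{sharp}) is $3.2$. At the optimal overall size,
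\begin{align}
\cM-16\pi^2\kappa=\frac{N_c}{\sqrt{30}}\sqrt{25-\frac{40\pi}{9\sqrt3}}\approx4.12\,\frac{N_c}{\sqrt{30}},
\end{align}
whereas two separate baryons have $4N_c/\sqrt{30}$.

\end{document}
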